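# Amplitude-Robust Stimulated Raman Passage at Optimal Decoherence Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Raman transfer is usually made insensitive to Rabi-frequency errors by lengthening it, which increases decoherence. With decay rate Γ and peak Rabi frequency Ω, this compromise costs an infidelity of at least order (Γ/Ω) ln(Ω/Γ). We prove that the logarithm is unavoidable for mirror-symmetric pulses, including the standard stimulated Raman user-defined passages (STIRUP), and we construct asymmetric pulses that remove it. A prefix compensates the errors in advance, while the system is still near its ground state. The worst-case infidelity over independent pump and Stokes errors of ±25% is then Θ(Γ/Ω), which is optimal. For pure relaxation and a narrowing error range, even the leading constant tends to that of the best perfectly calibrated pulse. The scaling survives cross coupling and leakage in an Xmon with an unknown drive gain. For detuning errors with dephasing, no pulse can remove the logarithm.

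*Introduction.*—Stimulated Raman adiabatic passage (STIRAP) obtains its tolerance to control errors from slow evolution [1]. Niu *et al.* [2] replaced its dark state by a freely chosen passage. On a superconducting qutrit they reported a fourfold speed-up and a fidelity of 99.5%. Under Rabi errors of ±20%, the reported bound on the efficiency was 92%.

Stronger error suppression is available from composite pulses and quantum signal processing [3,4] and from time-optimal robust control [5,6]. Recent work also treats leakage [7,8] or optimizes open-system dynamics numerically [9]. However, a coherent error ε over an interval of amplitudes requires a duration of at least order ln(1/ε)/Ω. Designs that pay for decoherence throughout this time cannot improve on (Γ/Ω) ln(Ω/Γ). We know of no earlier proof of a better scaling.

Here we show that duration is the wrong cost. The initial state does not decay, so a long correction is cheap if it comes first and barely excites the system. We construct such a correction and prove matching lower bounds.

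Several ingredients have precedents. Conjugating small pulses to synthesize Fourier modes of an amplitude error is due to Pryor and Khaneja [10]. Beauchard, Coron and Rouchon [11] used absolutely convergent Fourier series for exact infinite-time ensemble control, with unbounded fields and no dissipation. Relaxation-tolerant NMR pulses have been found numerically [12]. Purifiers remove an analogous logarithm in quantum algorithms, using extra workspace [13]. Our contribution is a correction with bounded fields and no ancilla whose total decoherence stays bounded as its error tends to zero.

*Setting the stage.*—We use the three-level model of Ref. [2],

$$H(t)=\tfrac12\left[x\,\Omega_P(t)|1\rangle\langle0|+y\,\Omega_S(t)|2\rangle\langle1|+\mathrm{H.c.}\right].\tag{1}$$

The envelopes are complex, with $|\Omega_{P,S}|\le\Omega$, and the duration $T$ is free. The static gains $(x,y)$ are unknown and lie in $E_\eta=[1-\eta,1+\eta]^2$, with $\eta\le1/4$. Starting from $|0\rangle$, the state obeys

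$$\dot\rho=-i[H,\rho]+\Gamma\sum_j\left(L_j\rho L_j^\dagger-\tfrac12\{L_j^\dagger L_j,\rho\}\right).\tag{2}$$

Relaxation is described by $L_1=\sqrt{\gamma_1}|0\rangle\langle1|$ and $L_2=\sqrt{\gamma_2}|1\rangle\langle2|$, with $\gamma_{1,2}>0$. Dephasing is described by $L_3=\kappa_1|1\rangle\langle1|+\kappa_2|2\rangle\langle2|$, with real $\kappa_{1,2}$. "Pure relaxation" means $L_3=0$.

Let $I=\max_{E_\eta}(1-\langle2|\rho(T)|2\rangle)$, and let $I_*(\eta)$ be its infimum over all pulses and durations. We study $\Gamma/\Omega\to0$. The positive constants $c,C$ never depend on Γ.

Let $\chi(t)$ solve the Schrödinger equation backward from $\chi(T)=|2\rangle$. Put $Q=1-|0\rangle\langle0|$ and $a=\|Q\chi\|$. The decoherence cost is the integrated variance of the jump operators,

$$J=\int V\,dt,\qquad V=\sum_j\left(\|L_j\chi\|^2-|\langle\chi|L_j|\chi\rangle|^2\right).\tag{3}$$

The function $V$ vanishes only at the ground state. It satisfies $V\le Ca^2$, and for pure relaxation $V\le\gamma_1a^4+\gamma_2|\chi_2|^2$. For a passage $W$ that transfers $|0\rangle$ exactly to $|2\rangle$ at $x=y=1$, write $J_W$ for its cost there. Let $J_0=\inf_WJ_W$.

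The prefix uses the coordinates $\xi=(x^2-1)/2\eta$ and $\zeta=\lambda y$. Here $\lambda=(\ell+\frac12)\pi$, and $\ell\ge0$ is the largest integer with $(\ell+\frac12)\eta\le\frac18$. It is built from three pulses:

- A resonant Stokes pulse gives $R_n=\exp[-in\zeta(|1\rangle\langle2|+|2\rangle\langle1|)]$, which leaves $|0\rangle$ untouched.
- A far-detuned pump pulse $Z_k$ imprints a Stark phase $k\xi+2\theta$ between $|0\rangle$ and $|1\rangle$, where θ is a known constant.
- A weak pump pulse gives the kick $K(u)=\exp[-ix(u|1\rangle\langle0|+\mathrm{H.c.})]$.

Playing a pulse backward with opposite sign inverts it for every $(x,y)$. For each $m=(k,n)\in\mathbb Z^2$ we can therefore form a block whose backward propagator is

$$B_m(u)=R_n^{-1}Z_k^{-1}K(ue^{-2i\theta})Z_kR_n.\tag{4}$$

To first order, it displaces $|0\rangle$ by $-ixu\,\phi_m$, where

$$\phi_m=e^{ik\xi}\left(\cos n\zeta\,|1\rangle+i\sin n\zeta\,|2\rangle\right).\tag{5}$$

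High modes are played first, low modes next, and the main passage last. High modes take long, but during them the system is extremely close to $|0\rangle$.

We also consider a $d$-level Xmon, with $d\ge3$, driven through one line of unknown gain $x$:

$$H_X=\sum_j\omega_j|j\rangle\langle j|+\frac x2\sum_{j=1}^{d-1}g_j\left[f(t)|j\rangle\langle j-1|+\mathrm{H.c.}\right].\tag{6}$$

Here $|f|\le\Omega$, $g_j>0$, and the transition frequencies $\omega_j-\omega_{j-1}$ are distinct. The choice $d=4$, $g_j=\sqrt j$, $\omega_j=\alpha j(j-1)/2$ is the cross-coupling and leakage model of Ref. [2]. The jump operators may be any that annihilate $|0\rangle$ and give $V(|2\rangle)>0$.

*Results and analysis.*—The following statements hold for sufficiently small Γ/Ω. They are proved in the Supplemental Material (SM).

**(i) Optimal scaling.** For every $\eta\le1/4$,

$$c\,\Gamma/\Omega\le I_*(\eta)\le C\,\Gamma/\Omega.\tag{7}$$

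The upper bound is attained by truncating one Γ-independent, semi-infinite pulse. Without dissipation, that pulse transfers the population exactly on all of $E_{1/4}$. For any prescribed $b>0$, it can be chosen so that the truncated duration satisfies $\Omega T=O((\Omega/\Gamma)^b)$.

**(ii) Optimal constant.** With perfect calibration, $I_*(0)=\Gamma J_0+o(\Gamma)$. For pure relaxation, every exact passage $W$ admits, for all sufficiently small η, a prefix that gives

$$I\le\Gamma\left(J_W+C_W\sqrt\eta/\Omega\right)+o(\Gamma).\tag{8}$$

Consequently,

$$\lim_{\eta\to0}\ \limsup_{\Gamma\to0}\ \frac{I_*(\eta)}{I_*(0)}=1.\tag{9}$$

The order of limits matters. At fixed η, an uncorrected passage retains a nonzero error as $\Gamma\to0$.

For pure relaxation, $3\pi\gamma_2/8\le\Omega J_0\le\sqrt2\pi(11\gamma_1+19\gamma_2)/64$. With dephasing, Eq. (8) still holds, with η in place of $\sqrt\eta$, if the error amplitude of $W$ already vanishes to first order in $x-1$ and $y-1$.

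**(iii) Comparison with earlier designs.** Fix $\eta>0$. Suppose that a pulse is mirror symmetric, $\Omega_S(t)=\Omega_P(T-t)$, or that it keeps $a\ge1/2$ for a fixed fraction of its duration at $x=y=1$. If $T\le c/\Gamma$, then

$$I\ge c\,(\Gamma/\Omega)\ln(\Omega/\Gamma).\tag{10}$$

Symmetric STIRAP and all three explicit passage families of Ref. [2] are mirror symmetric. Composite π-pulse inversions of the two transitions in turn meet the second condition. The advantage of (i) over these designs therefore grows without bound.

**(iv) Cross coupling and leakage.** For Eq. (6) with $|x-1|\le1/4$, the optimal worst-case infidelity is again $\Theta(\Gamma)$. The constants depend on the level structure and on Ω. Only resonant tones are needed.

**(v) Detuning errors.** Set $x=y=1$ and add $\delta Q$ to Eq. (1), with δ unknown in a fixed interval $[-B,B]$, $B>0$. If $\kappa_1\ne0$, every pulse of any duration has a worst-case infidelity obeying Eq. (10), with $c$ depending on $B/\Omega$. The two kinds of error tested in Ref. [2] thus have different fundamental costs.

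In summary, a prefix near the ground state makes Raman transfer robust to amplitude errors at the optimal order in decoherence. For pure relaxation and small error ranges, it also reaches the optimal constant.

These results are asymptotic and assume static errors and zero temperature. The constants are not optimized, and we do not claim to exceed 99.5% at the device parameters of Ref. [2]. With dephasing, the construction for Eq. (1) uses detunings that grow as Γ decreases. The optimal constant with dephasing, or for Eq. (6), remains open.

## Supplemental Material

We set $\Omega=1$.

*I. Fidelity estimates.*—Let $\Pi=|\chi\rangle\langle\chi|$, $\Pi'=1-\Pi$ and $q=1-\langle\chi|\rho|\chi\rangle$. Then $q(T)$ is the infidelity and $q(0)=a(0)^2$ is the coherent error. The Hamiltonian terms cancel in $\dot q$, leaving

$$\dot q=\Gamma\,\mathrm{tr}(\rho G),\qquad G=\sum_j\left(\tfrac12\{L_j^\dagger L_j,\Pi\}-L_j^\dagger\Pi L_j\right).$$

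We have $\langle\chi|G|\chi\rangle=V$ and $-C\le\Pi'G\Pi'\le0$. Since $L_j|0\rangle=0$, also $\|\Pi'G\chi\|\le Ca$. Positivity of ρ gives $\|\Pi'\rho\chi\|\le\sqrt q$. Hence $|\dot q|\le C\Gamma$ and

$$\Gamma(V-C\sqrt q)\le\dot q\le\Gamma(V+Ca\sqrt q).$$

Integrate the upper bound and solve the resulting quadratic inequality for $\max_t\sqrt q$. This gives

$$\sqrt{q(T)}\le\sqrt{q(0)+\Gamma J}+C\Gamma\int_0^Ta\,dt.\tag{S1}$$

On a final window of length τ we have $q\le q(T)+C\Gamma\tau$. The lower bound then gives

$$q(T)\ge\Gamma\int_{T-\tau}^TV\,dt-C\Gamma\tau\sqrt{q(T)+\Gamma\tau}.\tag{S2}$$

Any τ is allowed, because idle time can be prepended without changing the outcome.

Equation (S1) gives $I_*(0)\le\Gamma J_0+o(\Gamma)$. For the converse, take any pulse with $q(T)\le\Gamma(J_0+1)$ and fix τ. By (S2), the cost of the window is at most $q(T)/\Gamma+o(1)$. At some time in the window, therefore, $V\le(J_0+2)/\tau$. At that time $a\le a_\tau$, where $a_\tau\to0$ as $\tau\to\infty$ by compactness.

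Going backward from there, a Stokes pulse empties level 2 and a pump pulse empties level 1. They take time at most $2\pi$ and keep $a\le a_\tau$. The result is an exact passage, so

$$J_0\le q(T)/\Gamma+o(1)+Ca_\tau^2.$$

Letting $\Gamma\to0$ and then $\tau\to\infty$ proves $I_*(0)=\Gamma J_0+o(\Gamma)$.

The amplitude limit implies $|\chi_2(T-t)|\ge\cos(t/2)$ for $t\le\pi$. Since $V\ge\gamma_2|\chi_2|^4$, we get $J_0\ge3\pi\gamma_2/8$. Together with $I_*(\eta)\ge I_*(0)$, this proves the lower bound in (7). The stated upper bound on $J_0$ is the cost of $\Omega_P=\Omega_S=1$ applied for time $\sqrt2\pi$, whose populations are $\cos^4\vartheta$, $2\cos^2\vartheta\sin^2\vartheta$ and $\sin^4\vartheta$, with $\vartheta=t/(2\sqrt2)$.

*II. Exact synthesis.*—Fix an integer $p\ge8$ and put $\nu_m=1+|k|+|n|$ and $w_m=\nu_m^p$. Let $\mathcal A$ consist of the functions on $E_\eta$ for which

$$\|f\|=\inf\Big\{\sum_m w_m|c_m|:\ f=\sum_m c_me^{i(k\xi+n\zeta)}\text{ on }E_\eta\Big\}$$

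is finite. This is a quotient of a weighted Wiener algebra, hence a Banach algebra. Its norm dominates the supremum norm. For vectors and matrices we sum the norms of the entries. Constants in Secs. II and III may depend on $p$, but not on η.

Let $D_\nu$ be the set of complex $(x,y)$ with each coordinate within $\eta/\nu$ of $[1-2\eta,1+2\eta]$. Then

$$\|f\|\le C\|f\|_{C^{p+2}(E_{2\eta})}\le C\nu^{p+2}\sup_{D_\nu}|f|.\tag{S3}$$

Derivatives are taken in $(\xi,\zeta)$, and the second inequality is for holomorphic $f$.

To prove (S3), note that $\pi/24<\lambda\eta\le\pi/8$. In these coordinates $E_{2\eta}$ has sides shorter than $2\pi$ and contains $E_\eta$ with a uniform margin. Multiply $f$ by a smooth cutoff and apply Parseval and Cauchy–Schwarz, using $\sum_m\nu_m^{-4}<\infty$. The second inequality is Cauchy's estimate. In particular, $x$ and $1/x$ have bounded norms.

Order the blocks by nondecreasing $\nu_m$, and define

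$$T_m(u)=-ix\left(u|\phi_m\rangle\langle0|+\mathrm{H.c.}\right),\qquad\|T_m(u)\|\le Cw_m|u|.$$

For a sequence $\mathbf u=(u_m)$, put $\|\mathbf u\|=\sum w_m|u_m|$ and $S\mathbf u=-ix\sum u_m\phi_m$. We use two properties.

(a) For a small parameter σ, the blocks satisfy $e_0:=\sum\|B_m(0)-1\|\le C\sigma$ and, for $|u|,|v|\le1$,

$$\|B_m(u)-B_m(v)-T_m(u-v)\|\le C(\sigma+|u|+|v|)\,w_m|u-v|.$$

(b) Every vector $f=Qf$ with entries in $\mathcal A$ equals $S\mathbf u$ for some $\mathbf u$ with $\|\mathbf u\|\le C\|f\|$.

Write $W^{-1}|2\rangle\propto|0\rangle+r$, with $r=Qr$, for the backward state at the start of the main pulse. We claim that, if σ and $\|r\|$ are small enough, then

$$\Phi(\mathbf u):=Q\cdots B_2(u_2)B_1(u_1)(|0\rangle+r)=0\tag{S4}$$

has a solution with $\|\mathbf u\|\le C(\|r\|+e_0)$.

By (a), the product converges, and every partial product equals $1+O(\sigma+\|\mathbf u\|)$. Telescoping the difference of two products gives

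$$\|\Phi(\mathbf u)-\Phi(\mathbf v)-S(\mathbf u-\mathbf v)\|\le C(\sigma+\|r\|+\|\mathbf u\|+\|\mathbf v\|)\,\|\mathbf u-\mathbf v\|.$$

Moreover, $\|\Phi(0)\|\le C(\|r\|+e_0)$.

Now apply Graves' iteration [14]. Start at $\mathbf u=0$ and repeatedly add $\mathbf h$, chosen by (b) so that $S\mathbf h=-\Phi(\mathbf u)$. In a sufficiently small ball, each step at least halves $\|\Phi\|$. The steps have total norm at most $C\|\Phi(0)\|$, so the iterates stay in the ball and converge to a solution.

*Verification of (b).* On $E_\eta$, $\zeta\in\ell\pi+[3\pi/8,5\pi/8]$. This interval is uniformly separated from its negative modulo $2\pi$. Choose a smooth periodic function β equal to 1 on the interval and 0 on its negative. Take periodic representatives $f_1,f_2$ of the components of $if/x$, with nearly minimal norms, and set

$$F(\xi,\zeta)=\beta(\zeta)(f_1+f_2)(\xi,\zeta)+\beta(-\zeta)(f_1-f_2)(\xi,-\zeta).$$

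On $E_\eta$, the parts of $F$ even and odd in ζ are $f_1$ and $f_2$. The Fourier coefficients of $F$ are therefore the required $u_m$.

*Verification of (a).* Let $s_m=s\nu_m^{-4}$, with $s\le1/4$. For $k\ne0$, realize $Z_k$ by $\Omega_P=e^{-i\Delta t}$, with $\Delta=-\mathrm{sgn}(k)/s_m$, for time $t_m=|k|/(\eta s_m)$. For $k=0$, omit this pulse. With Pauli matrices on levels 0 and 1,

$$Z_k=e^{i\Delta t_m\sigma_z/2}\,e^{-it_m(\Delta\sigma_z+x\sigma_x)/2}.$$

The eigenprojections of $\Delta\sigma_z+x\sigma_x$ are within $O(s_m)$ of those of $\sigma_z$. On $D_{\nu_m}$ the phases have bounded imaginary parts. Thus $Z_k=e^{i\Theta(x)\sigma_z}+O(s_m)$ there, where

$$2\Theta(x)=\frac{k\left(\sqrt{1+s_m^2x^2}-1\right)}{\eta s_m^2}=2\Theta(1)+k\xi\left[1+O(s_m^2)\right].$$

Set $\theta=\Theta(1)$. On $D_{\nu_m}$, the operators $Z_k^{\pm1}$ differ by $O(s_m\nu_m)$ from $e^{\pm i(k\xi/2+\theta)\sigma_z}$, and all factors in Eq. (4) are bounded. Replacing $Z_k$ by this diagonal operator turns $B_m(u)$ into

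$$e^{T_m(u)}=1+\frac{\sin x|u|}{x|u|}\,T_m(u)+(\cos x|u|-1)\left(|0\rangle\langle0|+|\phi_m\rangle\langle\phi_m|\right).$$

The projector $|\phi_m\rangle\langle\phi_m|$ contains only frequencies up to $2|n|$, so its norm is at most $Cw_m$. Hence $e^{T_m(u)}$ satisfies (a) with $\sigma=0$.

Both versions of the block equal 1 at $u=0$. By (S3), their difference has Lipschitz constant in $u$ at most $Cs_m\nu_m^{p+3}\le Csw_m$. This proves (a) with $\sigma=s$ and $e_0=0$.

*III. Cost of the prefix.*—The kick is realized by $|\Omega_P|=|u|$ for time 2, and $R_n$ takes time $2|n|\lambda$. Block $m$ therefore lasts

$$\tau_m\le C\nu_m^5/(\eta s).$$

At each real $(x,y)$, the operator norm of $B_l(u_l)-1$ is at most $2|u_l|$. By (S4), the state $\chi$ at either end of block $m$ is within $C\epsilon_m$ of $|0\rangle$, up to a phase, where

$$\epsilon_m=\sum_{l\ge m}|u_l|\le C\|r\|\nu_m^{-p}.$$

Compare it with the trajectory that enters the block in $|0\rangle$ and receives no kick. That trajectory never populates $|2\rangle$ and has $a\le Cs_m$. By unitarity, throughout the block,

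$$a\le C(\epsilon_m+s_m),\qquad|\chi_2|\le C\epsilon_m.$$

In particular, $a\to0$ in the remote past, so the infinite pulse is exact.

At most $4\nu$ blocks have a given ν. Summing $V\tau_m$ over all blocks gives

$$J_{\rm prefix}\le C\left[\frac{\|r\|^2}{\eta s}+\frac s\eta\right]\ \text{in general},\qquad J_{\rm prefix}\le C\left[\frac{\|r\|^2}{\eta s}+\frac{s^3}\eta\right]\ \text{for pure relaxation}.\tag{S5}$$

Now keep only the blocks with $\nu_m\le M=\Gamma^{-1/p}$. At fixed η and $s$,

$$q(0)=O(\Gamma^2),\qquad\int a\,dt=O(M^3),\qquad T=O(M^7).$$

Since $\Gamma M^3=o(\sqrt\Gamma)$, Eq. (S1) gives $q(T)\le\Gamma J+o(\Gamma)$ uniformly on $E_\eta$. The duration exponent $7/p$ can be made arbitrarily small.

*Proof of (i).* It suffices to treat $\eta=1/4$ and to find a fixed main pulse with small $\|r\|$. We use Grover's recursion [15]. If $U$ fails to map an initial state to a target with probability ε, then $UP_iU^{-1}P_tU$ fails with probability $\varepsilon^3$. Here $P_i$ and $P_t$ shift the phases of those two states by $\pi/3$. These shifts can be absorbed into the drive phases.

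Starting from a π pulse, iteration gives $N=3^j$ pulses with failure amplitude $|\cos(\pi x/2)|^N$. Apply this sequence to the pump transition and then to the Stokes transition. On $E_{1/2}$, we obtain $|r|\le C2^{-N/2}$, while derivatives of order $l$ are $O(N^l)$. The interpolation inequality

$$\|r\|_{C^{p+2}}\le C\|r\|_{C^0}^{1/2}\|r\|_{C^{2p+4}}^{1/2}$$

and (S3) show that $\|r\|\to0$ as $N\to\infty$. Fix $N$ large and $s$ small. Equation (S5) then makes $J$ finite and independent of Γ.

*Proof of (ii).* For an exact passage, $r$ is holomorphic near $(1,1)$ and vanishes there. Equation (S3) gives $\|r\|\le C_W\eta$. The cost of $W$ itself is $J_W+O(\eta)$ on $E_\eta$. Choosing $s=\sqrt\eta$ in (S5) proves (8). Taking $J_W$ arbitrarily close to $J_0$ proves (9).

If $r$ also has vanishing first derivatives, then $\|r\|\le C_W\eta^2$. Choosing $s=\eta^2$ in the general bound gives the statement with dephasing.

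*IV. Earlier designs.*—We may assume that $I$ and $\Gamma T$ are below a small constant. Then $q(0)\le I+C\Gamma T\le1/4$.

At $x=y=1$, let $P$ exchange levels 0 and 2, and let ψ be the Schrödinger solution starting from $|0\rangle$. Mirror symmetry reads $PH(T-t)^*P=H(t)$, and so $\chi(t)=P\psi(T-t)^*$. Corresponding populations of χ and ψ differ by at most $\sqrt{q(0)}$. Hence

$$|\chi_0(t)|^2+|\chi_0(T-t)|^2\le1+\sqrt{q(0)}\le3/2.$$

Thus $a\ge1/2$ for at least half the duration. Under either hypothesis of (iii), we have $J\ge cT$. Equation (S2) with $\tau=T$ then yields

$$I\ge c\,\Gamma T.$$

On the line $x=y$, the element $U_{00}(x)$ of the full propagator is entire. It satisfies $U_{00}(0)=1$ and $|U_{00}(x)|\le e^{|x|T}$. Apply the two-constants theorem [16] to the disk $|x|<2$ slit along $[1-\eta,1+\eta]$. It gives $\max|U_{00}|^2\ge e^{-CT}$ on the slit. Since $q(0)\ge|U_{00}|^2$,

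$$I\ge e^{-CT}-C\Gamma T.$$

If $T\ge\ln(1/\Gamma)/(2C)$, the first bound on $I$ proves (10). Otherwise the second gives $I\ge\sqrt\Gamma/2$, which is stronger.

*V. Xmon model.*—Take $\eta=1/4$ and use the one-variable version of $\mathcal A$, with $\zeta=\pi x/2$. First consider an ideal ladder in which each transition is driven separately, with common gain $x$.

Label the blocks by $m=(j,n)$, with $2\le j<d$ and $\nu_m=1+|n|$. In Eq. (4), replace $Z_kR_n$ by $R_nY_j$ and set $\theta=0$. Here $Y_j^{-1}$ applies nominal π pulses on $2\leftrightarrow3,\ldots,j-1\leftrightarrow j$ in turn, and $Y_2=1$. The block is exactly $e^{T_m(u)}$, with

$$\phi_m=Y_j^{-1}\left(\cos n\zeta\,|1\rangle+i\sin n\zeta\,|2\rangle\right).$$

We have $Y_j^{-1}|1\rangle=|1\rangle$. The vector $Y_j^{-1}|2\rangle$ has no component above level $j$. Its $j$th component is a constant phase times $\sin^{j-2}(\pi x/2)$, which is invertible in $\mathcal A$. Property (b) follows from Sec. II by triangular elimination.

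In Eq. (6), play each ideal pulse as a resonant tone of amplitude $\mu_m=\mu\nu_m^{-p-5}$. The kick has amplitude $\mu_m|u|$ and a fixed length, so the timing is independent of $\mathbf u$.

In the interaction picture, a tone gives the Hamiltonian $x\mu_m[h_0+h_1(t)]$. Here $h_0$ is the ideal coupling. The term $h_1$ has a bounded antiderivative because the transition frequencies are distinct.

A block has pulse area $O(\nu_m)$, so its propagators are bounded on $D_{\nu_m}$. One integration by parts in Duhamel's formula bounds the difference from the ideal propagator by $C\mu_m\nu_m$ at all times in the block. This remains true when $\mathrm{Re}\,u$ and $\mathrm{Im}\,u$ are continued to complex values of modulus at most 2.

By Cauchy's estimate and (S3), the difference and its Lipschitz constant in $u$ have $\mathcal A$-norm at most $C\mu\nu_m^{-2}$. This proves (a) with $\sigma=\mu$.

For the main pulse, play the composite sequence of Sec. III at amplitude μ. The same estimate changes $r$ by $O(\mu)$. Choosing $N$ large and then μ small makes (S4) solvable.

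During block $m$,

$$a\le C\sum_{l\ge m}(|u_l|+\mu_l\nu_l)\le C\nu_m^{-p},\qquad\tau_m\le C\nu_m^{p+6}.$$

Thus $J\le C\sum_\nu\nu^{6-p}<\infty$. Truncating at $M=\Gamma^{-1/(2p)}$ gives $q(0)=O(\Gamma)$ and $\Gamma\int a\,dt=O(\Gamma M^7)=o(\sqrt\Gamma)$. Equation (S1) now yields $I=O(\Gamma)$.

Conversely, the bounded drive keeps χ close to $|2\rangle$, up to a phase, during a fixed final window. There $V\ge c$, and (S2) gives $I\ge c\Gamma$. This proves (iv).

*VI. Detuning errors.*—When $\kappa_1\ne0$, we have $V\ge ca^2$. Near $|0\rangle$ this follows from the $L_2$ and $L_3$ terms, and elsewhere it follows by compactness.

We may assume $I\le\sqrt\Gamma$. With $\tau=\Gamma^{-1/8}$, Eq. (S2) gives, for every $\delta\in[-B,B]$,

$$\int_{T-\tau}^Ta^2\,dt\le\Lambda:=C(1+I/\Gamma),$$

where we take $C\ge1$. It suffices to prove $\Lambda\ge c\ln(1/\Gamma)$, so we may also assume $\Lambda\le\sqrt\tau$. At some time $t_*$ in the window, the average of $a^2$ over δ is then at most $\varepsilon=\tau^{-1/2}$.

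Let $U(z)$ be the propagator of $H+zQ$ from $t_*$ to $T$. It is holomorphic in $z$ and is a contraction for $\mathrm{Im}\,z\le0$. For real δ,

$$|U_{00}|^2\le1-|U_{20}|^2=a(t_*)^2.$$

The subharmonic function $\ln|U_{00}|\le0$ is bounded by its Poisson integral. Jensen's inequality on $[-B,B]$ therefore gives $|U_{00}|\le\varepsilon^c$ on the segment $\Sigma=[-B,B]-2i$.

For $z\in\Sigma$, the solution ψ starting from $|0\rangle$ at $t_*$ stays in the cone $\|Q\psi\|\le|\psi_0|$. Indeed, on the boundary of this cone,

$$\frac d{dt}\|Q\psi\|\le-\tfrac32|\psi_0|,\qquad\frac d{dt}|\psi_0|\ge-\tfrac12|\psi_0|.$$

Hence $|U_{20}|\le\varepsilon^c$ on Σ as well.

In the strip $-2<\mathrm{Im}\,z<0$, the harmonic measure of Σ seen from $\delta-ih$ is at least $ch$, for $|\delta|\le B$ and $0<h\le1$. Consequently,

$$|U_{20}(\delta-ih)|\le\varepsilon^{ch}.\tag{S6}$$

At $z=\delta-ih$, conservation of probability including the loss gives $2h\int\|Q\psi\|^2dt\le1$. Duhamel's formula and Cauchy–Schwarz then yield

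$$|U_{20}(\delta-ih)-U_{20}(\delta)|\le h\int a\,\|Q\psi\|\,dt\le\sqrt{h\Lambda/2}.$$

Choose δ with $a(t_*)^2\le\varepsilon$, and take $h=1/(2\Lambda)$. Then $|U_{20}(\delta-ih)|\ge\sqrt{1-\varepsilon}-1/2\ge1/4$. Comparison with (S6) gives $\Lambda\ge c\ln(1/\varepsilon)$, which proves (v).
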